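\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\Q{{\mathbb Q}}
\def\A{{\cal A}}
\def\CP{{{\mathbb C}{\rm P}}}
\def\Aut{{\rm Aut}}
\def\ch{\mathop{\rm ch}\nolimits}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]

{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Ramified coverings of the sphere and the tree series:
a proof without moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Count the coverings of the sphere of a fixed genus, with fixed
nonsimple ramification, by their number of sheets. Zvonkine showed,
using the ELSV formula, that the resulting generating series is a
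polynomial in $\sum n^{n-1}q^n/n!$ and $\sum n^nq^n/n!\,$, with a
single exception.

We give a short elementary proof of the whole theorem. For one
nonsimple ramification point, the first Toda equation shows that the
series has the required form up to a constant multiple of a logarithm.
The square of this logarithm cannot cancel in the cut-and-join
equation, so the constant is zero. The general case follows by
multiplying conjugacy classes. Both equations are proved in the text.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\A=\Q[Y,Z]\subset\Q[[q]]$, where
$$
Y=\sum_{n\geq1}\frac{n^{n-1}}{n!}\,q^n,
\qquad
Z=\sum_{n\geq1}\frac{n^{n}}{n!}\,q^n .
$$
D.~Zvonkine~\cite{Zvonkine} proved that this algebra contains the
generating series for ramified coverings of the sphere. Our aim is to
derive his theorem from textbook facts about symmetric groups and
determinants.

For a partition $\mu=(b_1,b_2,\dots)$ we write $|\mu|=\sum b_i$ and
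call $\sum(b_i-1)$ its {\em degeneracy}.

\begin{definition}
A ramified covering of $\CP^1$ is {\em marked with type $\mu$} over a
point $y$ if we have chosen a set of preimages of $y$ that contains
all the multiple ones and whose multiplicities are the parts of $\mu$.
\end{definition}

\begin{notation}
Let $\mu_1,\dots,\mu_k$ be partitions of total degeneracy $r$, and put
$c(n)=2n+2g-2-r$. Fix $k+c(n)$ distinct points of $\CP^1$. Consider
the connected coverings of genus $g$ with $n$ sheets that are marked
with types $\mu_1,\dots,\mu_k$ over the first $k$ points, simply
ramified over the other $c(n)$, and unramified elsewhere. Their
number, with weights $1/|\Aut|$, is the {\em Hurwitz number}
$h_{g,n;\mu_1,\dots,\mu_k}$. We put
$$
H_{g;\mu_1,\dots,\mu_k}(q)=
\sum_{n\geq1}\frac{h_{g,n;\mu_1,\dots,\mu_k}}{c(n)!}\,q^n ,
$$
omitting the terms with $c(n)<0$. An empty partition imposes no
condition, so the series for $k=0$ is also written $H_{g;\emptyset}$.
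\end{notation}

\begin{theorem}\label{Thm:main} {\rm\cite{Zvonkine}}
Let $g,k\geq0$ and $(g,k)\neq(1,0)$. Then
$H_{g;\mu_1,\dots,\mu_k}\in\A$ for all nonempty partitions
$\mu_1,\dots,\mu_k$.
\end{theorem}

The difficulty lies in the case $k=1$. In~\cite{Zvonkine}, following
Goulden, Jackson and Vakil~\cite{GJV} and Kazarian, the Hurwitz
numbers are turned into integrals over moduli spaces of curves by the
ELSV formula~\cite{ELSV}. The sum over $n$ is then evaluated with the
string and dilaton equations, and the unstable cases are treated
separately. The polynomial structure behind the ELSV formula can now
also be obtained from operators on the infinite wedge
space~\cite{DKOSS,BDKS}. That route requires a substantial operator
calculus, and the sum over the unmarked sheets still has to be
performed afterwards.

The closest works to ours use Toda equations. Dubrovin, Yang and
Zagier~\cite{DYZ} study $k=0$ by solving Pandharipande's
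equation~\cite{Pandharipande} genus by genus in the variable $Y$. Our
Proposition~\ref{Prop:DH} follows the same plan. X.~Li~\cite{Li}
reproves the theorem for $k\leq2$ using higher equations of the 2-Toda
hierarchy. For $k=1$ Li's recursion gives only the derivative of
$H_{g;\mu}$, and integration could create a term $\log(1-Y)$. To
exclude it, Li returns to the formulas of~\cite{GJV}, and hence to the
ELSV formula.

The proof below needs no moduli spaces, no infinite wedge space and no
polynomiality theorem. It uses only one equation of the Toda
hierarchy, and no explicit formula for Hurwitz numbers in low genus.

\paragraph{SECTION~\ref{Sec:A}}
explains how to differentiate and integrate in $\A$.

\paragraph{SECTION~\ref{Sec:equations}}
proves the cut-and-join equation and the first Toda equation. Both are
well known, and a reader familiar with them needs only the notation of
this section.

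\paragraph{SECTION~\ref{Sec:proof}}
proves the theorem. It rests on two observations that we have not
found in the literature. First, the Toda equation expresses the
$T$-derivative of a normalized series as $T^{-2}$ times a polynomial
in $T=1/(1-Y)$ that is visibly divisible by $T^2$. Second, the
quadratic term of the cut-and-join equation forbids logarithms. The
final passage from $k=1$ to any $k$ is Zvonkine's idea of merging
ramification points. We carry it out in one step with the partial
permutations of Ivanov and Kerov~\cite{IvaKer}; a version with colored
permutations is attributed to Kazarian in~\cite{Zvonkine}.

\paragraph{Notation.} The following symbols keep their meaning
throughout.

\bigskip

\noindent
\begin{tabular}{lp{27em}}
$n$, $q$ & The number of sheets and the variable that records it.\\
$g$, $u$ & The genus, recorded by the factor $u^{2g-2}$.\\
$m$ & The size $|\mu|$ of a partition $\mu$.\\
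$p_\mu$ & The monomial $p_{b_1}p_{b_2}\cdots$, where
$\mu=(b_1,b_2,\dots)$.\\
$D$, $\partial_i$ & The operators $q\,\partial/\partial q$ and
$\partial/\partial p_i$.\\
$T$, $L$ & The series $1/(1-Y)$ and $\log T$. A prime stands
for $d/dT$.
\end{tabular}

\section{Calculus in the algebra $\A$}
\label{Sec:A}

\subsection{How to differentiate}

By Lagrange inversion, $Y$ is the unique solution of $Y=qe^Y$ in
$q\,\Q[[q]]$. Applying $D$ gives $DY=Y(1+DY)$. Hence
\begin{equation}\label{Eq:basic}
Z=DY=YT=T-1,\qquad DT=T^3-T^2 .
\end{equation}
Since $Y=1-T^{-1}$, we have $\A=\Q[T,T^{-1}]$. Every $P\in\Q[[q]]$ is
also a power series in $T-1=q+\cdots$, so $P'=dP/dT$ is defined, and
\begin{equation}\label{Eq:D}
D(Y^mP)=Y^m\bigl(mTP+(T^3-T^2)P'\bigr).
\end{equation}

\begin{proposition}\label{Prop:filtration}
For $m,j\geq0$ let $\A_{m,j}=Y^mT^j\,\Q[T]$. Then
$$
\A_{m_1,j_1}\,\A_{m_2,j_2}\subset\A_{m_1+m_2,\,j_1+j_2},\qquad
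D\A_{m,j}\subset\A_{m,j+1},\qquad
D^2Y\in\A_{0,2}.
$$
\end{proposition}

\paragraph{Proof.}
The first statement is clear. The second follows from~(\ref{Eq:D}) and
the third from~(\ref{Eq:basic}). \qed

\subsection{How to integrate}

\begin{proposition}\label{Prop:integrate}
If $H\in\Q[[q]]$ and $DH\in\A$, then $H\in\A+\Q L$.
\end{proposition}

\paragraph{Proof.}
The Laurent polynomial $DH$ vanishes at $q=0$, that is, at $T=1$. So
$H'=DH/(T^3-T^2)$ is again a Laurent polynomial in $T$. Integrate it
term by term. \qed

\begin{proposition}\label{Prop:independent}
The series $1$, $L$, $L^2$ are linearly independent over $\A$.
\end{proposition}

\paragraph{Proof.}
A relation would hold near $T=1$, hence for all real $T>0$ by
analyticity. But the functions $T^i(\log T)^j$ have pairwise different
orders of growth as $T\to+\infty$. \qed

\section{Two equations for Hurwitz numbers}
\label{Sec:equations}

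\subsection{Marked permutations}

\begin{definition}
A {\em marked permutation of type $\mu$} is a pair $(\sigma,M)$, where
$M\subset\{1,\dots,n\}$, and $\sigma\in S_n$ fixes every point outside
$M$ and has cycle type $\mu$ on $M$. Let $K_\mu\in\Q S_n$ be the sum
of the elements $\sigma$ over all such pairs.
\end{definition}

These are the partial permutations of~\cite{IvaKer}. Note that
$K_\emptyset=1$ and that $K=K_{(2)}$ is the sum of all transpositions.

By the monodromy description of coverings,
$n!\,h_{g,n;\mu_1,\dots,\mu_k}$ is the number of tuples consisting of
$k$ marked permutations of types $\mu_1,\dots,\mu_k$ followed by
$c(n)$ transpositions, which have product $1$ and act transitively on
$\{1,\dots,n\}$. Take $k$ families of variables
$p^{(1)},\dots,p^{(k)}$ and put
$$
F_k=\sum_{g\geq0}\;\sum_{\mu_1,\dots,\mu_k}
u^{2g-2}\,H_{g;\mu_1,\dots,\mu_k}(q)\;
p^{(1)}_{\mu_1}\cdots p^{(k)}_{\mu_k},
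$$
where empty partitions are allowed. We regard $F_k$ as a power series
in $q$ and the $p$'s over the field $\Q((u))$. Setting all the $p$'s
to zero gives $F_0$.

For a family of elements $a\in\Q S_n$, one for each $n$, write
$$
\langle a\rangle=\sum_{n\geq0}\frac{q^n}{u^{2n}\,n!}\cdot
\bigl(\mbox{coefficient of the identity in }a\,e^{uK}\bigr).
$$

\begin{proposition}\label{Prop:exp}
With $r$ the total degeneracy of $\mu_1,\dots,\mu_k$, we have
$$
e^{F_k}=\sum_{\mu_1,\dots,\mu_k}
u^r\,\langle K_{\mu_1}\cdots K_{\mu_k}\rangle\;
p^{(1)}_{\mu_1}\cdots p^{(k)}_{\mu_k}.
$$
\end{proposition}

\paragraph{Proof.}
The right-hand side counts all tuples with product $1$, transitive or
not. A tuple with $c$ transpositions has weight
$q^nu^{c+r-2n}/(n!\,c!)$ times its monomial in the $p$'s. For a
transitive tuple, $c+r-2n=2g-2$ by the Riemann--Hurwitz formula, so
these tuples contribute $F_k$. Any tuple splits uniquely into
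transitive ones on its orbits, which share out the $n$ points and the
$c$ positions of the transpositions. The claim is therefore the
exponential formula. \qed

\bigskip

For the rest of this section $k=1$. We write $F=F_1$ and
$p_i=p^{(1)}_i$, and we put
$$
\hat p_i=p_i+\delta_{i,1},\qquad
x_i=u^{i-1}\hat p_i,\qquad z=q/u^2 .
$$
Let $\ch:\Q S_n\to\Q[x_1,x_2,\dots]$ be the linear map sending a
permutation with cycle lengths $b_1,b_2,\dots$ to
$x_{b_1}x_{b_2}\cdots$. A fixed point of a permutation may be marked
or not, while a longer cycle must be marked. So
Proposition~\ref{Prop:exp} becomes
\begin{equation}\label{Eq:tau}
e^F=\tau,\qquad\mbox{where}\quad
\tau=\sum_{n\geq0}\frac{z^n}{n!}\,\ch\bigl(e^{uK}\bigr).
\end{equation}
In a marked permutation of type $\mu$ there are $n-m$ ways to mark one
more fixed point, and doing so does not change $c(n)$. Therefore
\begin{equation}\label{Eq:d1}
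\partial_1F=\sum_{g,\mu}u^{2g-2}\,(D-m)H_{g;\mu}\;p_\mu .
\end{equation}

\subsection{The cut-and-join equation}

\begin{proposition}\label{Prop:cutjoin} {\rm\cite{GouJac}}
We have
\begin{multline}\label{Eq:cutjoin}
\Bigl(u\frac{\partial}{\partial u}+2D
-\sum_{i\geq1}(i-1)p_i\partial_i\Bigr)F\\
=\frac12\sum_{i,j\geq1}\Bigl((i+j)\,\hat p_i\hat p_j\,\partial_{i+j}F
+u^2\,ij\,p_{i+j}\,
(\partial_i\partial_jF+\partial_iF\,\partial_jF)\Bigr).
\end{multline}
\end{proposition}

\paragraph{Proof.}
Multiplication by a transposition either cuts a cycle in two or joins
two cycles. A cycle of length $i+j$ is cut into cycles of lengths $i$
and $j$ by $i+j$ transpositions, or by half as many if $i=j$. Two
given cycles of lengths $i$ and $j$ are joined by $ij$ transpositions.
Thus, with $z$ and the $x_i$ held fixed,
$$
\frac{\partial\tau}{\partial u}=\frac12\sum_{i,j\geq1}
\Bigl((i+j)\,x_ix_j\frac{\partial\tau}{\partial x_{i+j}}
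+ij\,x_{i+j}\frac{\partial^2\tau}{\partial x_i\partial x_j}\Bigr).
$$
Multiply by $u/\tau$ and return to the variables $q=u^2z$ and
$\hat p_i=u^{1-i}x_i$. \qed

\subsection{The Toda equation}

We recall the classical formulas we need (\cite{Macdonald}, Chapter~I,
\S3 and \S7 with its examples). Let $\lambda$ be a partition of $n$,
let $\chi^\lambda$ be the irreducible character of $S_n$, and let
$s_\lambda$ be the Schur function written in the power sums $x_i$.

The central idempotent
$e_\lambda=\frac{\dim\lambda}{n!}\sum\chi^\lambda(\sigma)\,\sigma$
satisfies $\ch e_\lambda=\dim\lambda\cdot s_\lambda$ and
$Ke_\lambda=\kappa(\lambda)e_\lambda$. Here $\kappa(\lambda)$ is the
sum of $j-i$ over the boxes $(i,j)$ of $\lambda$. Since
$\sum e_\lambda=1$, it follows that
\begin{equation}\label{Eq:Schur}
\tau=\sum_\lambda z^{|\lambda|}\,e^{u\kappa(\lambda)}\,
\frac{\dim\lambda}{|\lambda|!}\,s_\lambda .
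\end{equation}

Define $s_l$ by $\sum s_lt^l=\exp\sum x_it^i/i$, with $s_l=0$ for
$l<0$. Then $\partial s_l/\partial x_1=s_{l-1}$. If $\lambda$ has at
most $N$ rows and $l_i=\lambda_i+N-i$, the dimension formula and the
Jacobi--Trudi identity read
\begin{equation}\label{Eq:dets}
\frac{\dim\lambda}{|\lambda|!}=
\frac{\det\bigl(l_i^{\,N-j}\bigr)}{l_1!\cdots l_N!},
\qquad
s_\lambda=\det\bigl(s_{l_i-(N-j)}\bigr),
\qquad 1\leq i,j\leq N .
\end{equation}

The next equation is due to Okounkov~\cite{Okounkov}. We prove it by
the classical method of solving the Toda lattice with Wronskians; see
for instance~\cite{ZinnJustin} for a similar use of it.

\begin{proposition}\label{Prop:Toda}
We have
\begin{equation}\label{Eq:Toda}
u^2D\,\partial_1F=q\,\exp\bigl(F(e^uq)-2F(q)+F(e^{-u}q)\bigr).
\end{equation}
\end{proposition}

\paragraph{Proof.}
Note that $D=z\,\partial/\partial z$ and
$\partial_1=\partial/\partial x_1$. Put
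$$
f=\sum_{l\geq0}\frac{z^l\,e^{u\binom l2}}{l!}\,s_l,
\qquad
W_N=\det\bigl(D^i\partial_1^{\,j}f\bigr)_{0\leq i,j<N}.
$$
The operator $D^i\partial_1^{\,j}$ replaces $s_l$ by $l^is_{l-j}$ in
this sum. By the Cauchy--Binet formula,
$$
W_N=\sum_{l_1>\dots>l_N\geq0}
\det\bigl(l_i^{\,N-j}\bigr)\,\det\bigl(s_{l_i-(N-j)}\bigr)
\prod_{i=1}^N\frac{z^{l_i}e^{u\binom{l_i}2}}{l_i!}.
$$
For $l_i=\lambda_i+N-i$ we have
$\binom{l_i}2=\binom{N-i}2+\sum_{j=1}^{\lambda_i}(N-1+j-i)$. Hence
$$
\sum l_i=\binom N2+|\lambda|,\qquad
\sum\binom{l_i}2=\binom N3+(N-1)|\lambda|+\kappa(\lambda).
$$
Let $\tau_N(z)$ be the part of the sum~(\ref{Eq:Schur}) in which
$\lambda$ has at most $N$ rows. By~(\ref{Eq:dets}) we obtain
\begin{equation}\label{Eq:W}
W_N=z^{\binom N2}\,e^{u\binom N3}\;\tau_N\bigl(e^{(N-1)u}z\bigr).
\end{equation}

In the matrix defining $W_{N+1}$, delete one of the last two rows and
one of the last two columns. The four minors obtained are $W_N$,
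$DW_N$, $\partial_1W_N$ and $D\partial_1W_N$. So the Desnanot--Jacobi
identity for these rows and columns reads
$$
W_N\cdot D\partial_1W_N-DW_N\cdot\partial_1W_N=W_{N+1}W_{N-1}.
$$
Divide by $W_N^2$ and insert~(\ref{Eq:W}). The second differences of
$\binom N2$ and $\binom N3$ are $1$ and $N-1$. After replacing $z$ by
$e^{-(N-1)u}z$ we get
$$
D\partial_1\log\tau_N(z)
=z\;\frac{\tau_{N+1}(e^uz)\;\tau_{N-1}(e^{-u}z)}{\tau_N(z)^2}.
$$
Since $\tau_N\equiv\tau \pmod{z^{N+1}}$, letting $N\to\infty$
gives~(\ref{Eq:Toda}). \qed

\section{Proof of Theorem~\ref{Thm:main}}
\label{Sec:proof}

\subsection{One partition: the derivative lies in $\A$}

\begin{proposition}\label{Prop:DH}
We have $DH_{0;\emptyset}=Y-Y^2/2$, and $DH_{g;\mu}\in Y^m\,\Q[T]$ for
every other pair $(g,\mu)$. In particular, $DH_{g;\mu}\in\A$ for all
$g$ and $\mu$.
\end{proposition}

\paragraph{Proof.}
Set
$$
U=u^2D^2F,\qquad V=\frac{u^2D\,\partial_1F}{Y}-1 ,
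$$
and let $U_{g,\mu},V_{g,\mu}\in\Q[[q]]$ be their coefficients of
$u^{2g}p_\mu$. By Taylor's formula, the Toda equation says that
$$
Y(1+V)=q\,\exp\Bigl(U+\sum_{j\geq1}
\frac{2u^{2j}}{(2j+2)!}\,D^{2j}U\Bigr).
$$
Put $u=0$ and $p=0$. In view of~(\ref{Eq:d1}), we get
$D^2H_{0;\emptyset}=q\exp(D^2H_{0;\emptyset})$. Hence
$U_{0,\emptyset}=D^2H_{0;\emptyset}=Y$ and $V_{0,\emptyset}=0$. The
first claim follows because $D(Y-Y^2/2)=Y$.

Now substitute $q=Ye^{-Y}$, cancel $Y$ and take logarithms:
\begin{equation}\label{Eq:key}
V-(U-Y)=\sum_{j\geq2}\frac{(-V)^j}{j}
+\sum_{j\geq1}\frac{2u^{2j}}{(2j+2)!}\,D^{2j}U .
\end{equation}
We prove the second claim by induction on $g+m\geq1$, comparing the
coefficients of $u^{2g}p_\mu$ in~(\ref{Eq:key}).

{\bf The left-hand side.}
A covering marked with type $\mu$ has at least $m$ sheets. So we may
write $DH_{g;\mu}=Y^mP$ with $P\in\Q[[q]]$. From~(\ref{Eq:D}),
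(\ref{Eq:d1}) and $(T-1)/Y=T$ we get
\begin{equation}\label{Eq:UV}
\begin{aligned}
U_{g,\mu}&=D(Y^mP)=Y^m\bigl(mTP+(T^3-T^2)P'\bigr),\\
V_{g,\mu}&=Y^{-1}(D-m)(Y^mP)=Y^m\bigl(mTP+T^3P'\bigr).
\end{aligned}
\end{equation}
The coefficient on the left is therefore $Y^mT^2P'$.

{\bf The right-hand side.}
By the induction hypothesis and~(\ref{Eq:UV}), the series
$U_{\gamma,\nu}$ and $V_{\gamma,\nu}$ lie in $\A_{|\nu|,1}$ whenever
$0<\gamma+|\nu|<g+m$. Since $V_{0,\emptyset}=0$, the first sum
in~(\ref{Eq:key}) contributes finitely many products of at least two
such series $V_{\gamma,\nu}$, with the sizes $|\nu|$ adding up to $m$.
The second sum contributes multiples of $D^{2j}U_{g-j,\mu}$ with
$1\leq j\leq g$. Here $U_{g-j,\mu}$ lies in $\A_{m,1}$, unless $j=g$
and $m=0$, when it equals $Y$. By Proposition~\ref{Prop:filtration},
all these contributions lie in $\A_{m,2}$.

Thus $Y^mT^2P'\in Y^mT^2\,\Q[T]$. So $P'$ is a polynomial in $T$, and
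then so is~$P$. \qed

\subsection{One partition: there are no logarithms}

\begin{proposition}\label{Prop:nolog}
We have $H_{g;\mu}\in\A$ unless $g=1$ and $\mu=\emptyset$.
\end{proposition}

\paragraph{Proof.}
By Propositions~\ref{Prop:DH} and~\ref{Prop:integrate} we can write
$$
F=A+L\,C,
$$
where $A$ and $C$ are series in $u$ and the $p_i$, with coefficients
in $\A$ and in $\Q$ respectively. Substitute this into the
cut-and-join equation~(\ref{Eq:cutjoin}). The coefficient of each
monomial $u^{2g-2}p_\mu$ becomes a relation among $1$, $L$, $L^2$ over
$\A$. Only the products $\partial_iF\,\partial_jF$ produce $L^2$. So
Proposition~\ref{Prop:independent} gives
\begin{equation}\label{Eq:C}
\sum_{i,j\geq1}ij\;p_{i+j}\;\partial_iC\;\partial_jC=0 .
\end{equation}

Suppose that $C$ depends on the $p_i$. Give $p_i$ degree $i$, and let
$C_d$ be the nonzero homogeneous part of $C$ of least positive
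degree~$d$. It is a polynomial in $p_1,\dots,p_d$ over $\Q((u))$.
Taking the part of degree $2d$ in~(\ref{Eq:C}), we see that $C_d$
satisfies the same equation. Let $b$ be the largest index with
$\partial_bC_d\neq0$. In the equation for $C_d$, the variable $p_{2b}$
occurs only in the term
$$
b^2\,p_{2b}\,(\partial_bC_d)^2 ,
$$
which is nonzero. This is a contradiction.

Hence $C$ does not depend on the $p_i$. In other words,
$H_{g;\mu}\in\A$ for all $\mu\neq\emptyset$. Finally,
(\ref{Eq:cutjoin}) at $p=0$ gives
$$
(2g-2)\,H_{g;\emptyset}=H_{g;(2)}-2DH_{g;\emptyset}\in\A ,
$$
which settles the case $\mu=\emptyset$, $g\neq1$. \qed

\subsection{Any number of partitions}

\begin{proposition}\label{Prop:product} {\rm\cite{IvaKer}}
For any $\mu_1,\dots,\mu_k$ there are integers $a_\nu$, independent of
$n$ and zero for all but finitely many $\nu$, such that
$K_{\mu_1}\cdots K_{\mu_k}=\sum_\nu a_\nu K_\nu$ in every $\Q S_n$.
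\end{proposition}

\paragraph{Proof.}
Define the product of marked permutations $(\sigma_i,M_i)$ to be
$(\sigma_1\cdots\sigma_k,\,M_1\cup\dots\cup M_k)$. Let $a_\nu$ count
the factorizations of a given $(\sigma,M)$ of type $\nu$ into factors
of types $\mu_1,\dots,\mu_k$. All factors are supported inside $M$, so
this number depends neither on $n$ nor on the choice of $(\sigma,M)$.
It vanishes if $|\nu|>\sum|\mu_i|$. \qed

\paragraph{Proof of Theorem~\ref{Thm:main}.}
The case $k=0$ is contained in Proposition~\ref{Prop:nolog}, so let
$k\geq1$. Let $R=\A((u))$ be the ring of Laurent series in $u$ with
coefficients in $\A$. It is a $\Q$-subalgebra of $\Q((u))[[q]]$.

By Proposition~\ref{Prop:nolog}, $F_1-F_0$ is a power series in the
$p_i$ with coefficients in $R$ and no constant term. Therefore
$e^{F_1-F_0}$ has coefficients in $R$. By Proposition~\ref{Prop:exp}
this means that
$$
e^{-F_0}\langle K_\nu\rangle\in R\qquad\mbox{for every partition }\nu .
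$$
Proposition~\ref{Prop:product} now gives
$e^{-F_0}\langle K_{\mu_1}\cdots K_{\mu_k}\rangle\in R$ for all
$\mu_1,\dots,\mu_k$. By Proposition~\ref{Prop:exp} again,
$e^{F_k-F_0}$ is a power series in $p^{(1)},\dots,p^{(k)}$ with
coefficients in $R$ and constant term $1$. Its logarithm $F_k-F_0$
then has coefficients in $R$ as well. For nonempty $\mu_1,\dots,\mu_k$
this says that $H_{g;\mu_1,\dots,\mu_k}\in\A$ for every $g$. \qed

\begin{remark}
The excluded case is a true exception. For $g=1$ and $\mu=\emptyset$,
equation~(\ref{Eq:key}) reads $T^2P'=\frac1{12}D^2Y$, that is,
$P'=(T-1)/12$. Both $P$ and $H_{1;\emptyset}$ vanish at $T=1$, so
$$
DH_{1;\emptyset}=\frac{(T-1)^2}{24},
\qquad
H_{1;\emptyset}=\frac{L-Y}{24}\notin\A .
$$
\end{remark}

\begin{example}
For $g=2$ and $\mu=\emptyset$, equation~(\ref{Eq:key}) reads
$$
T^2P'=\frac12V_{1,\emptyset}^2+\frac1{12}D^2U_{1,\emptyset}
+\frac1{360}D^4Y,
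$$
where $V_{1,\emptyset}=T^3(T-1)/12$ and
$U_{1,\emptyset}=T^2(T-1)^2/12$. Integrating, we find
$1440\,P=35T^7-115T^6+137T^5-69T^4+12T^3$. One more integration
recovers the known formula
$$
H_{2;\emptyset}=\frac{7T^5-20T^4+19T^3-6T^2}{1440}
=\frac{Y^2(1+6Y)}{1440\,(1-Y)^5}\,.
$$
\end{example}

\end{document}
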